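\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newcommand{\M}{\overline{M}}
\newcommand{\mgn}{\overline{M}_{g,n}}
\newcommand{\dirr}{\delta_{\mathrm{irr}}}
\newcommand{\dsep}{\delta_{\mathrm{sep}}}
\newcommand{\cN}{\mathcal{N}}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{A short proof of the bridge theorem for $\overline{M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gibney, Keel and Morrison proved that a divisor on $\mgn$ is nef once it is
non-negative on the one-dimensional strata and nef on the flag locus, an image
of $\M_{0,g+n}$. We give a direct proof of this theorem, and of its refinement
for the cone of curves, in every characteristic. The degree of a divisor on a
family is bounded one component at a time. Rational components are handled by
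a single cyclic ordering of their special points. For components of genus at
least two a weak slope inequality suffices, and we derive it from the Hodge
index theorem and a determinant. The proof uses neither induction over the
boundary nor the Cornalba--Harris inequality.
\end{abstract}

\maketitle

\section*{\S0. Introduction and statement of results}

The most visible curves in $\mgn$ are the \emph{$1$-strata}, the irreducible
components of the locus of stable curves with at least $3g-4+n$ nodes. The
F-conjecture predicts that a divisor with non-negative degree on all of them
is nef. The main theorem of \cite{GKM02}, often called the bridge theorem,
says that whatever the $1$-strata fail to detect can be seen in genus zero.

We work over an algebraically closed field of any characteristic, with
$g\ge1$ and $2g-2+n>0$. Let
$$f:\M_{0,g+n}\to\mgn$$
be the map that attaches a one-pointed nodal cubic at each of the first $g$
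markings. It factors through $\M_{0,g+n}/S_g$, and its image is the
\emph{flag locus}. (If $g+n=2$, the source and image are read as points.)

\begin{stmt}{0.1 Theorem \cite[0.3]{GKM02}}
A divisor on $\mgn$ is nef if and only if its degree on every $1$-stratum is
non-negative and its restriction to the flag locus is nef. Hence the
F-conjecture for $\M_{0,g+n}/S_g$ implies the F-conjecture for $\mgn$.
\end{stmt}

Alexeev has recently shown that the F-conjecture fails for $\M_{0,n}$ with $n$
large \cite{Alexeev26}. Theorem (0.1) is unaffected, and it is the means by
which the known cases in positive genus are obtained; see
\cite[\S1.1]{Alexeev26} for a list.

As in \cite{GKM02}, the theorem comes from a finer statement about curves.
Call a component of a stable curve a \emph{flag component} if it is smooth and
rational and every node on it is separating. A component of the general member
of a family \emph{moves} if its normalization, with the special points marked,
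varies in moduli. The \emph{flag strata} are the $1$-strata whose moving
component is a flag component. The others are those of types (1--5) in
\cite[2.2]{GKM02}.

\begin{stmt}{0.2 Theorem}
Let $\cN\subset N_1(\mgn)$ be the cone spanned by the $1$-strata other than
the flag strata. Then $\cN$ is also the cone spanned by all curves along which
no flag component moves, and
$$NE_1(\mgn)=\cN+f_*NE_1(\M_{0,g+n}).$$
The same equality holds for the closed cones $\overline{NE}_1$.
\end{stmt}

In particular $\cN$ contains every curve along which no smooth rational
component moves. Thus (0.2) includes the two results \cite[4.2, 4.3]{GKM02}
that make up the proof of \cite[0.6]{GKM02}. We also recover the form of the
theorem given in the abstract of that paper.

\begin{stmt}{0.3 Corollary \cite[0.5]{GKM02}}
Let $r:\M_{0,2g+n}\to\mgn$ glue the first $2g$ markings in pairs, and let $E$
be a family of elliptic tails. A divisor $D$ is nef if and only if $r^*D$ is
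nef and $D\cdot E\ge0$.
\end{stmt}

The only earlier proof of (0.1) that we know is the original one, in
characteristic different from $2$. From it we keep the splitting of a family
into components, the inequalities given by the $1$-strata (due to Faber
\cite{Faber96} when $n=0$), and the use of subadditivity to dispose of
rational tails. These are rederived in \S\S1--2. A single degree formula then
takes the place of the induction on $g$ and $n$, and the two hard steps are
replaced as follows.

For rational components, \cite[4.4]{GKM02} expands $\kappa$ in boundary
divisors, corrects the negative coefficients with Keel's relations, estimates
the result, and treats four small cases separately. We instead place the
special points on a circle in an interlaced order and sum one relation over
adjacent pairs. There are no estimates and no exceptional cases. Summing this
relation over the edges of a graph is Fedorchuk's method of writing divisors
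on $\M_{0,n}$ as effective boundaries, and he also uses cyclic orderings
\cite{Fedorchuk14}. What we add is the choice of ordering.

For components of genus at least two, \cite[3.5]{GKM02} quotes the inequality
of Cornalba and Harris \cite{CornalbaHarris88}. That inequality rests on
geometric invariant theory and a separate study of hyperelliptic families. We
need only its consequence $10\lambda\ge\dirr+2\dsep$, which we prove directly
in (3.3). The determinant used there is the one defining Logan's divisor
\cite{Logan03}. Combining a determinant of differentials with the Hodge index
theorem goes back to Arakelov \cite{Arakelov71}, who used the Wronskian.
Characteristic $2$ needs no special treatment here. It is remarked in
\cite[\S1.1]{Alexeev26} that the original proof should also extend to that
case by means of \cite{Yamaki04}.

The paper is arranged as follows. In \S1 we list the standard facts we assume
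and obtain the degree formula. In \S2 we evaluate it on the $1$-strata.
Components of positive genus are treated in \S3. In \S4 we treat rational
components and deduce (0.1--0.3).

\section*{\S1. Notation}

Divisors have rational coefficients, and $\lambda$, $\psi_j$ and the boundary
classes are those of the moduli stack. Let $N=\{1,\dots,n\}$. A \emph{type} is
a pair $\alpha=(i,I)$ with $0\le i\le g$ and $I\subset N$, other than
$(0,\emptyset)$ and $(g,N)$. We put $g(\alpha)=i$ and
$\alpha^c=(g-i,N\setminus I)$, and $(i,I)+(j,J)=(i+j,I\cup J)$ when $I$ and
$J$ are disjoint. The class $\delta_\alpha=\delta_{\alpha^c}$ counts nodes
that cut off a subcurve of genus $i$ with markings $I$, with the convention
$\delta_{0,\{j\}}=-\psi_j$. The class $\dirr$ counts non-separating nodes, and
$\dsep$ counts separating nodes with \emph{both sides of positive genus}.

The classes $\lambda,\dirr,\delta_\alpha$ span the rational Picard group
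(\cite{ArbarelloCornalba98}, and \cite{Moriwaki01} in positive
characteristic). So any divisor can be written
\begin{equation}
D=a\lambda-b\,\dirr-\sum_{\{\alpha,\alpha^c\}}b_\alpha\delta_\alpha,
\qquad b_\alpha=b_{\alpha^c}. \tag{1.1}
\end{equation}

We use the following classical identities on the space $\M_{h,P}$ of curves of
genus $h$ marked by a set $P$; see \cite{Mumford77} and
\cite{ArbarelloCornalba98}. They specialize to every characteristic, since the
moduli stacks are smooth over $\mathbb Z$ with irreducible fibers. The classes
$\lambda,\dirr,\dsep$ are compatible with forgetting points. On $\M_h$ we have
Mumford's formula $12\lambda=\kappa+\dirr+\dsep$, and in low genus
\begin{equation}
\lambda=0\ \ (h=0),\qquad 12\lambda=\dirr\ \ (h=1),\qquad
10\lambda=\dirr+2\dsep\ \ (h=2). \tag{1.2}
\end{equation}
With $S$ running over subsets of $P$ having at least two elements,
\begin{align}
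\psi_p&=\omega_p+\sum_{p\in S}\delta_{0,S} &&(h\ge1), \tag{1.3}\\
\psi_p&=\sum_{p\in S,\ q,q'\notin S}\delta_{0,S}
 &&(h=0;\ p,q,q'\text{ distinct}). \tag{1.4}
\end{align}
Here $\omega_p$ is the pullback of $\psi_p$ from $\M_{h,\{p\}}$. It equals
$\lambda$ if $h=1$. If $h\ge2$, it is the pullback of the relative dualizing
sheaf of the universal curve over $\M_h$.

\subsection*{Pieces}
A \emph{family} is a family of stable pointed curves over a smooth connected
projective curve $B$. Every irreducible curve in $\mgn$ is the image of a
family $\mathcal C\to B$. After a finite base change, which we always make,
$\mathcal C$ is obtained by gluing along sections some families $Y\to B$ with
smooth generic fiber. We call these its \emph{pieces}. A piece has a genus $h$
and a set $P$ of sections, each of which is a marking of $\mathcal C$ or a
branch of a glued node.

The fibers of $Y$ have finitely many nodes in all, the \emph{nodes of $Y$}.
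At such a node $x$ the surface $Y$ has local equation $uv=z^{m_x}$, where $z$
is a parameter on $B$. \emph{In every count of nodes or sum over nodes, $x$ is
taken $m_x$ times.} When a piece is under discussion, $\lambda$, $\psi_p$,
$\dirr$, etc.\ denote the degrees on $B$ of these classes of $\M_{h,P}$.

Given (1.1), assign \emph{weights} $w$ to the special points of the fibers of
$\mathcal C$. A non-separating node has weight $b$, a separating node of type
$\alpha$ has weight $b_\alpha$, and the $j$th marking has weight
$b_{0,\{j\}}$. Each $p\in P$ and each node of $Y$ inherits a weight from its
image in $\mathcal C$. Let $[Y]\in N_1(\mgn)$ be the class of the family
obtained from $\mathcal C$ by replacing each piece other than $Y$ by a
constant family with one of its smooth fibers.

\begin{stmt}{1.5 Lemma}
The class of $\mathcal C\to B$ is $\sum_Y[Y]$, and
$$D\cdot[Y]=a\lambda+\sum_{p\in P}w(p)\psi_p-\sum_x w(x),$$
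where $x$ runs over the nodes of $Y$.
\end{stmt}

\begin{proof}
We use the usual rules for computing degrees \cite[\S3D]{HarrisMorrison98}.
The degree of $\lambda$ is additive over the pieces. A glued node with
branches $p,p'$ contributes $-\psi_p-\psi_{p'}$ to the degree of its boundary
class, and a node $x$ of a piece contributes $m_x$. So the degree of $D$ on
$B$ is the sum over all pieces of the displayed expression. A constant piece
contributes zero, and both claims follow.
\end{proof}

\subsection*{Blocks}
Partition $P$ into \emph{blocks}, putting two points in the same block if they
are glued to each other or to the same connected component of the union of the
other pieces. A point $p$ that is alone in its block is a \emph{leg}. It is a
marking or a branch of a separating node, and $w(p)=b_{\alpha_p}$, where
$\alpha_p$ is the type of that marking or of the subcurve attached at $p$.
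The other blocks are \emph{large}. We write $Q$ for their union; its points
have weight $b$. We call $Y$ a \emph{flag piece} if $h=0$ and $Q=\emptyset$,
that is, if its generic fiber is a flag component.

Suppose that a node $x$ separates its fiber of $Y$. If some block has points
on both sides, we say that $x$ \emph{splits} that block. Then $x$ is
non-separating in the fiber of $\mathcal C$, so $w(x)=b$. If $x$ splits no
block, it separates the fiber of $\mathcal C$. In that case any side
containing a large block has positive genus, because its dual graph contains a
cycle.

\section*{\S2. The Faber inequalities}

In this section we extract from the $1$-strata the bounds on weights that we
need.

\begin{stmt}{2.1 Lemma}
If $D$ is non-negative on $\cN$, then it has an expression (1.1) in which
\begin{enumerate}
\item $a\ge12b-b_{1,\emptyset}$;
\item $b\ge0$;
\item $b_\alpha\ge0$ for all $\alpha$;
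\item $b_\alpha\le2b$ whenever $0<g(\alpha)<g$;
\item $b_{\alpha+\beta}\le b_\alpha+b_\beta$ whenever $g(\alpha+\beta)<g$.
\end{enumerate}
\end{stmt}

\begin{proof}
A $1$-stratum has one moving piece, which covers $\M_{1,1}$ or $\M_{0,4}$. The
first case is that of elliptic tails. There $\psi_p=\lambda=\dirr/12>0$, so
(1.5) gives the degree $(a-12b+b_{1,\emptyset})\lambda$. This proves (1).

The universal family over $\M_{0,4}$ has $\lambda=0$, all $\psi_p=1$, and
three nodes, one for each way of pairing off the four points. To make it a
$1$-stratum, attach a connected, maximally degenerate pointed curve to each
block. (A leg may also be just a marking, and two points may be glued
directly.) A curve of genus $i\ge0$ attached along a block of size $k$
contributes $i+k-1$ to $g$. So (1.5) gives the following table.
$$
\begin{array}{c|c|c}
\text{block sizes}&\text{degree of }D&\text{exists whenever}\\ \hline
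4&4b-3b&g\ge3\\
3,1&(3b+b_\alpha)-3b&g(\alpha)\le g-2\\
2,2&4b-(2b+b_\alpha)&0<g(\alpha)<g\\
2,1,1&(2b+b_\alpha+b_\beta)-(2b+b_{\alpha+\beta})&g(\alpha+\beta)<g
\end{array}
$$
In the second and fourth rows, $\alpha$ and $\beta$ are the types of the legs.
In the third, $\alpha$ is the type of the node that splits neither block.

Thus (1), (4) and (5) hold for every expression of $D$. If $g\ge3$, so do (2)
and (3), since one of $\alpha,\alpha^c$ has genus at most $g-2$. If $g=2$, the
second row gives (3) except when $g(\alpha)=1$. We obtain (2) and the rest of
(3) by adding a large multiple of the zero class $10\lambda-\dirr-2\dsep$.
If $g=1$, we obtain (2) and (3) by adding large multiples of
$12\lambda-\dirr$ and of $-\lambda-\sum_{I\ni j}\delta_{0,I}$ for each
$j\in N$. The last sum includes $I=\{j\}$, and these classes are zero by (1.2)
and (1.3).
\end{proof}

From here through (4.1), $D$ is a divisor written so that (2.1.1--2.1.5) hold.
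In particular all weights are non-negative.

\begin{stmt}{2.2 Lemma}
Let $Y$ be a piece that is not a flag piece. Let $x$ be a node that cuts off
from its fiber of $Y$ a subcurve of genus zero, carrying the points
$S\subset P$. If $S\cap Q=\emptyset$ or $h\ge1$, then
$w(x)\le\sum_{p\in S}w(p)$.
\end{stmt}

\begin{proof}
If $S\cap Q=\emptyset$, then $x$ has type $\sum_{p\in S}\alpha_p$. This has
genus less than $g$ because $Y$ is not a flag piece, so we can apply (2.1.5)
repeatedly. Now let $S$ meet $Q$, so that $h\ge1$. If $x$ splits a block, then
$w(x)=b$, and $S$ contains a point of weight $b$. Otherwise $S$ contains a
whole large block, hence two points of weight $b$. Both sides of $x$ in
$\mathcal C$ then have positive genus, so $w(x)\le2b$ by (2.1.4).
\end{proof}

\section*{\S3. Pieces of positive genus}

\begin{stmt}{3.1 Proposition}
If $Y$ is a piece of genus $h\ge1$, then $D\cdot[Y]\ge0$.
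\end{stmt}

\begin{proof}
The nodes of $Y$ counted by $\dirr$ have weight $b$. Those counted by $\dsep$
have weight at most $2b$, by (2.1.2) and (2.1.4). Each remaining node $x$ cuts
off a subcurve of genus zero carrying some $S\subset P$. When (1.3) is
substituted into (1.5), such a node contributes $\sum_{p\in S}w(p)-w(x)$,
which is non-negative by (2.2). Therefore
\begin{equation}
D\cdot[Y]\ \ge\ a\lambda-b\,\dirr-2b\,\dsep+\sum_{p\in P}w(p)\,\omega_p.
\tag{3.2}
\end{equation}

If $h=1$, the right side is $\bigl(a-12b+\sum w(p)\bigr)\lambda$, and
$\lambda=\dirr/12\ge0$. By (2.1.1) it is enough to see that
$\sum w(p)\ge b_{1,\emptyset}$. If $Q=\emptyset$ this follows from (2.1.5),
since $\sum\alpha_p=(g-1,N)=(1,\emptyset)^c$. Otherwise $g\ge2$, and
$\sum w(p)\ge2b\ge b_{1,\emptyset}$ by (2.1.4).

If $h\ge2$, then $a\ge10b$ by (2.1.1) and (2.1.4). Apply (3.3) below to the
family obtained from $Y$ by forgetting $P$ and stabilizing. It gives
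$\omega_p\ge0$ and $10\lambda\ge\dirr+2\dsep\ge0$, so the right side of (3.2)
is non-negative.
\end{proof}

\begin{stmt}{3.3 Lemma}
Let $\pi:X\to B$ be a family of unpointed stable curves of genus $h\ge2$ with
smooth generic fiber. Then $\omega=\omega_{X/B}$ is nef, and
$10\lambda\ge\dirr+2\dsep$.
\end{stmt}

\begin{proof}
Let $F$ be the class of a fiber, and put
$$d=2h-2,\qquad \kappa=\omega^2,\qquad t=\frac{\kappa}{2hd},\qquad
H=\frac{\omega-tF}{d}.$$
Then $H\cdot F=1$. We make no assumption on the sign of $\kappa$.

\emph{Step 1: $H$ is nef.} It is positive on components of fibers, by
stability. Let $\sigma$ be a section, and compute on the minimal resolution of
$X$. There $\omega$ pulls back to the relative dualizing sheaf, so
$\sigma^2=-\omega\cdot\sigma$. Since $(\omega-d\sigma)\cdot F=0$, the Hodge
index theorem gives
$$0\ge(\omega-d\sigma)^2=\kappa-2hd\;\omega\cdot\sigma,$$
that is, $H\cdot\sigma\ge0$. Any horizontal curve yields a section after base
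change to its normalization, and the numerical class $H$ is compatible with
base change. So $H$ is nef.

\emph{Step 2: a determinant.} Let $W=X\times_B\dots\times_BX$, with $h$
factors. It is flat over $B$ with smooth connected generic fiber, hence is a
variety of dimension $h+1$. A subscript $j$ will denote pullback from the
$j$th factor. Evaluating differentials at $h$ points maps the pullback of the
rank $h$ bundle $\pi_*\omega$ to $\bigoplus_j\omega_j$. The determinant $s$ of
this map is not identically zero, because a differential on a smooth fiber
that vanishes at $h$ general points is zero. So $\operatorname{div}(s)$ is
effective, of numerical class $\sum_j\omega_j-\lambda F$. It contains the
$\binom h2$ diagonals $\Delta_{jk}$.

It also has vertical components. A component of a fiber of $W$ has the form
$Z=C_1\times\dots\times C_h$, where the $C_j$ are components of one fiber $C$
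of $X$. Let $x$ be a separating node of $C$, with sides $C',C''$ of genera
$i,h-i$. Call $Z$ \emph{unbalanced at $x$} if the number of $j$ with
$C_j\subset C'$ is not $i$. We claim that the order of $s$ along $Z$ is at
least the number of nodes at which $Z$ is unbalanced, each taken $m_x$ times.

Indeed, $H^0(\omega_C)=H^0(\omega_{C'})\oplus H^0(\omega_{C''})$. So the
evaluation matrix at $h$ smooth points is block diagonal, and it is singular
unless exactly $i$ of the points lie on $C'$. The same holds on any
deformation of $C$ in which $x$ persists. Near a general point of $Z$, the
section $s$ is pulled back from the corresponding determinant on the $h$-fold
fiber power of a versal deformation of $C$. That space is smooth at the point
in question, and the smoothing parameters $u_x$ of the nodes are part of a
coordinate system. If $Z$ is unbalanced at $x$, the determinant vanishes on
$u_x=0$. It is therefore divisible by the product of these distinct
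coordinates. Since $u_x$ pulls back to a function of order $m_x$ on $B$, the
claim follows.

\emph{Step 3: degrees.} Define the degree of a divisor on $W$ by intersecting
with $H_1\cdots H_h$. A product of nef classes is non-negative on effective
cycles \cite{Kleiman66}, so effective divisors have non-negative degree. From
$H\cdot F=1$ we get
$$\deg\omega_j=\omega\cdot H,\qquad \deg F=1,\qquad \deg\Delta_{jk}=H^2,\qquad
\deg Z=\prod_jH\cdot C_j.$$
Fix $x$ as above and put $\theta=H\cdot C'\in[0,1]$. The components $Z$ with
exactly $k$ factors in $C'$ have total degree
$e_k=\binom hk\theta^k(1-\theta)^{h-k}$, and $\sum e_k=1$. As $0<i<h$,
$$e_i^2=\frac{i+1}{i}\cdot\frac{h-i+1}{h-i}\,e_{i-1}e_{i+1}
\le4e_{i-1}e_{i+1}\le(e_{i-1}+e_{i+1})^2\le(1-e_i)^2.$$
So the components unbalanced at $x$ have total degree $1-e_i\ge\frac12$.
Step 2 now gives
$$h\,\omega\cdot H-\lambda\ \ge\ \binom h2H^2+\frac12\dsep.$$
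Substituting $\omega\cdot H=\kappa/d-t$, $H^2=\kappa/d^2-2t/d$ and
$\binom h2=hd/4$, we find
\begin{equation}
\frac{3h-1}{8h-8}\,\kappa\ \ge\ \lambda+\frac12\dsep. \tag{3.4}
\end{equation}

By Mumford's formula the right side is at least $\kappa/12$. The coefficient
on the left exceeds $1/12$, so $\kappa\ge0$. Hence $\omega=dH+tF$ is nef. If
$h\ge3$, that coefficient is at most $1/2$, so $\kappa\ge2\lambda+\dsep$. By
Mumford's formula this is the required inequality. If $h=2$, the inequality is
the identity in (1.2).
\end{proof}

\section*{\S4. Rational pieces and the flag locus}

\begin{stmt}{4.1 Proposition}
If $Y$ is a piece of genus zero and $Q\ne\emptyset$, then $D\cdot[Y]\ge0$.
\end{stmt}

\begin{proof}
Call a node of $Y$ \emph{inner} if it has points of $Q$ on both sides, and
\emph{outer} otherwise. Since $\lambda=0$, by (1.5) it is enough to prove
\begin{equation}
\sum_{p\in P\setminus Q}w(p)\psi_p\ \ge\sum_{x\text{ outer}}w(x)
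\qquad\text{and}\qquad
b\sum_{q\in Q}\psi_q\ \ge\sum_{x\text{ inner}}w(x). \tag{4.2}
\end{equation}

For a leg $p$, apply (1.4) with $q,q'\in Q$. It shows that $\psi_p$ is at
least the number of nodes separating $p$ from all of $Q$. The first inequality
now follows from (2.2).

For the second, let $Q_1,\dots,Q_k$ be the large blocks and choose
$q_i\in Q_i$. Place the points of $Q$ around a circle in the order
$$q_1,\ \dots,\ q_k,\quad Q_1\setminus\{q_1\},\ \dots,\ Q_k\setminus\{q_k\},$$
listing each of the non-empty sets $Q_i\setminus\{q_i\}$ in any order. This
divides the circle into $|Q|$ arcs. Let $c(x)$ be the number of arcs whose two
endpoints are separated by the node $x$. Adding two instances of (1.4) shows
that, for $q\ne q'$, the number of nodes separating $q$ from $q'$ is
$\psi_q+\psi_{q'}$. Summing over the arcs, we get
$$2\sum_{q\in Q}\psi_q=\sum_xc(x).$$
So it suffices to show that $w(x)\le b\,c(x)/2$ for each inner node $x$.

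An inner node has $c(x)\ge2$. If it splits a block, then $w(x)=b$ and we are
done. Otherwise two large blocks $Q_i,Q_j$, with $i<j$, lie on opposite sides
of $x$. Both sides then have positive genus in $\mathcal C$, so $w(x)\le2b$ by
(2.1.4). Going once around the circle we meet points of $Q_i,Q_j,Q_i,Q_j$ in
that order, so $c(x)\ge4$.
\end{proof}

\begin{proof}[Proof of (0.2)]
Let $Y$ be a piece of a family. Suppose it is not a flag piece. By (2.1),
(3.1) and (4.1), every divisor that is non-negative on $\cN$ is non-negative
on $[Y]$. Since $\cN$ is a rational polyhedral cone, $[Y]\in\cN$.

Suppose $Y$ is a flag piece. By (1.5), its class depends only on the pointed
family $Y\to B$ and the types $\alpha_p=(i_p,I_p)$ of its legs, and these
types add up to $(g,N)$. At each $p$ attach a fixed stable curve of genus zero
with $i_p+|I_p|$ further markings; if that number is $1$, use $p$ itself as
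the marking. Label these markings by $I_p$ and by $i_p$ of the $g$ labels at
which $f$ attaches cubics, using each label once. The result is a family in
$\M_{0,g+n}$ whose image under $f$ has class $[Y]$.

The class of any family is the sum of the classes of its pieces, so the
formula for $NE_1(\mgn)$ follows. A piece that does not move has class zero.
Hence a curve along which no flag component moves has its class in $\cN$, and
the generators of $\cN$ are themselves curves of this kind. Finally, $f$ is
finite, so an ample class on $\mgn$ cuts out compact slices of both $\cN$ and
$\overline{NE}_1(\M_{0,g+n})$. Thus $\cN+f_*\overline{NE}_1(\M_{0,g+n})$ is
closed, which gives the statement for closed cones.
\end{proof}

\begin{proof}[Proof of (0.1)]
The two conditions are clearly necessary, and by (0.2) they are sufficient.
The map $f$ takes $1$-strata to $1$-strata. So if $D$ is non-negative on the
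$1$-strata of $\mgn$, its pullback is non-negative on those of
$\M_{0,g+n}/S_g$. The F-conjecture for that space then says that $D$ is nef on
the flag locus.
\end{proof}

\begin{proof}[Proof of (0.3)]
Necessity is again clear. Suppose all components of a stable curve have
geometric genus zero. Normalizing the $g$ nodes outside a spanning tree of its
dual graph shows that it lies in the image of $r$. So this image contains the
flag locus and all $1$-strata other than the families of elliptic tails. By
the first paragraph of the proof of (2.1), the classes of those families are
positive multiples of the class of $E$. Now apply (0.1).
\end{proof}

\end{document}
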